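\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\hx}{\hat{\mathbf{x}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dn}{\partial_{\bm{\nu}}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
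\newcommand{\sG}{\mathsf{G}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmi}{\mathrm{i}}

\title[Complementary media in classical elasticity]{Complementary Media, Superlensing and Cloaking by Anomalous Localized Resonance in Classical Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that exact complementary media exist for time-harmonic elastic waves in $\mathbb{R}^2$ and $\mathbb{R}^3$, at every positive frequency, within classical elasticity. The complementary shell has a bounded, fully symmetric elasticity tensor and a bounded scalar density. It is perfectly bonded and has no Willis or Cosserat terms. We then add a small loss to this fixed shell and let the loss tend to zero. Sources inside a critical radius excite anomalous localized resonance, and sources outside it do not. An arbitrary passive object placed in a suitable ball outside the shell becomes invisible, together with the shell. An arbitrary passive object placed in the core is seen exactly magnified. The construction rests on an elastic layer of finite thickness that acts exactly as a prescribed interface condition on all spherical modes at once. At zero frequency, no complementary shell exists.
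\end{abstract}

\maketitle

\section{Introduction}

A shell of negative index can cancel a layer of the ordinary material around it. In optics, this cancellation produces three effects. The shell is a lens that magnifies without loss of detail \cite{NMM,PR,Ng1}. Sources within a critical radius excite anomalous localized resonance (ALR) \cite{MN,ACKLM,KLSW,Ng2}. Passive objects near the shell disappear \cite{MN,Ng3}. The cancelling, or \emph{complementary}, medium comes from a change of variables that folds space. This works at every frequency because the governing equations keep their form.

The equations of elasticity do not keep their form. A change of variables leads to Willis media, in which the stress is coupled to the displacement \cite{MBW}, or to Cosserat media, in which the stress is not symmetric \cite{BGM}; see \cite{NS,YG} for the general theory. The folded elastic lens of \cite{BG} is of the second kind. The study of ALR in classical elasticity has therefore proceeded without complementary media. For planar elastostatics, Ando et al.\ \cite{AJKKY,AKKY} used the spectrum of the Neumann--Poincar\'e operator. Li and Liu \cite{LL} used variational principles and perfect plasmon waves, and closed their paper by asking whether such waves exist in three dimensions. Resonant structures were later found in three dimensions \cite{LL3,DLL1} and at finite frequency \cite{DLL2,LLZ}. In those works the moduli are tuned to a selected spherical degree, and what is cloaked is a source.

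In this paper we show that classical elasticity does contain exact complementary media, and we obtain all three effects from one fixed shell. We begin with the formulation.

Let $d\in\{2,3\}$ and $\omega>0$. A \emph{medium} is a pair $(\bC,\rho)$ of bounded measurable coefficients, where $\rho$ is a scalar and
\begin{equation}\label{eq:sym}
\mathrm C_{ijkl}=\mathrm C_{jikl}=\mathrm C_{klij}.
\end{equation}
The matrix is the medium $(\bC_0,1)$, where $\bC_0$ is isotropic with Lam\'e constants satisfying $\mu>0$ and $d\lambda+2\mu>0$. With $\nabla^s$ the symmetric gradient, we set
\[
\cl\bu:=\nabla\cdot\bC_0\nabla^s\bu+\omega^2\bu .
\]
A field is \emph{outgoing} if it satisfies the Kupradze radiation condition \cite{Kup}, and $\bPhi$ is the outgoing fundamental solution of $\cl$. On a sphere centred at the origin, $\dn\bu=(\bC\nabla^s\bu)\hx$ is the traction, where $\hx=\bx/|\bx|$ and $\bC$ is the tensor of the medium in which $\bu$ is defined. For $0<r_0<R<R_1$, let
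\[
S:=B_R\setminus\overline{B}_{r_0},\qquad \cA:=B_{R_1}\setminus\overline{B}_R,\qquad M:=R_1/r_0 .
\]
The \emph{degree} of a field refers to its expansion in vector spherical harmonics (Section~\ref{sect:prelim}).

\begin{defn}\label{def:compl}
A real medium $(\bC_S,\rho_S)$ in $S$ is \emph{complementary} to $\cA$ if there is $\gamma>0$ with the following property. For each $\ell\ge0$ and each solution $\bpsi$ of $\cl\bpsi=0$ in $\cA$ of degree $\ell$, there is a weak solution $\widehat\bpsi\in H^1(S)^d$ of $\nabla\cdot\bC_S\nabla^s\widehat\bpsi+\omega^2\rho_S\widehat\bpsi=0$ such that
\begin{equation}\label{eq:compl}
\begin{aligned}
\widehat\bpsi(R\hx)&=\bpsi(R\hx), & \dn\widehat\bpsi(R\hx)&=\dn\bpsi(R\hx),\\
\widehat\bpsi(r_0\hx)&=\gamma\,\bpsi(R_1\hx),\quad & r_0^{d-1}\dn\widehat\bpsi(r_0\hx)&=\gamma^{-1}R_1^{d-1}\dn\bpsi(R_1\hx).
\end{aligned}
\end{equation}
\end{defn}

Given such a shell, put $\kappa:=\gamma^{-2}M^{d-2}$. For a loss parameter $\delta\in(0,1]$, consider the core-shell-matrix structure
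\begin{equation}\label{eq:structure}
(\bC_\delta,\rho_\delta)=\begin{cases}
(\kappa\bC_0,\ \kappa M^2)&\text{in }B_{r_0},\\
(\bC_S-\rmi\delta\bC_0,\ \rho_S+\rmi\delta)&\text{in }S,\\
(\bC_0,\ 1)&\text{in }\mathbb{R}^d\setminus\overline B_R .
\end{cases}
\end{equation}
We allow \eqref{eq:structure} to be replaced, in a closed ball $K$ disjoint from $\overline S$, by a \emph{passive object}. This is any complex medium $(\bC_K,\rho_K)$ such that $\operatorname{Im}\rho_K\geq0$ and, on symmetric matrices, $\operatorname{Re}\bC_K$ is uniformly positive definite and $\operatorname{Im}\bC_K\leq0$. No regularity or sign of contrast is assumed. The displacement is the weak solution of
\begin{equation}\label{eq:main}
\nabla\cdot\bC_\delta\nabla^s\bu_\delta+\omega^2\rho_\delta\bu_\delta=\bff\quad\text{in }\mathbb{R}^d,\qquad \bu_\delta\text{ outgoing},
\end{equation}
where $\bff\in L^2$ has compact support outside $\overline B_R\cup K$. The energy dissipated in the shell is
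\[
\bE_\delta:=\frac\delta2\int_S\big(\bC_0\nabla^s\bu_\delta:\nabla^s\overline{\bu}_\delta+\omega^2|\bu_\delta|^2\big).
\]

\begin{defn}[cf.\ \cite{KLSW,LL}]
The configuration is \emph{resonant} if $\bE_\delta\to\infty$ as $\delta\to0$, and \emph{weakly resonant} if $\limsup_{\delta\to0}\bE_\delta=\infty$.
\end{defn}

Our results, and their relation to earlier work, are as follows.

\begin{enumerate}
\item For all $\omega>0$ and all $R<R_1$, a complementary shell exists (Theorem~\ref{thm:compl}). It consists of finitely many smooth concentric layers. Unlike the media of \cite{MBW,BGM,BG}, it obeys the ordinary equation of elastodynamics.

\item The structure has critical radius $\sqrt{RR_1}$ for ALR, up to a factor that can be prescribed as close to $1$ as desired (Theorem~\ref{thm:alr}). In contrast with \cite{DLL2,LLZ}, only the loss varies in the limit, and the criterion covers all sources and all polarizations.

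\item Every passive object in a certain ball at a positive distance from the shell is cloaked, with error $O(\delta^{\theta-1/2})$ for a prescribed $\theta\in(1/2,1)$ (Theorem~\ref{thm:cloak}). The field is not renormalized, and the shell does not depend on the object. The ratio of the size of the ball to that of the shell is independent of $\omega,\lambda,\mu$, so objects of any size can be cloaked. Cloaking of this type was proved for the Helmholtz equation in \cite{Ng3}.

\item Every passive object in a central ball of the core is seen magnified by the factor $M>R_1/R$ (Theorem~\ref{thm:lens}). This is the elastic counterpart of the superlens of \cite{NMM,PR,Ng1}.
\end{enumerate}

The layers are graded and transversely isotropic, and they are designed for one frequency. Their moduli and density take both signs and may be large. We do not address their realization by microstructures.

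The main difficulty is (1). The mirror image of the matrix violates \eqref{eq:sym}. It can be made classical by adding a null Lagrangian and rescaling the displacement, but this leaves unphysical transmission conditions at its faces. We show that every such condition is reproduced \emph{exactly} by a classical layer of finite thickness (Lemma~\ref{lem:layer}). Rescaling the displacement is the gauge freedom of \cite{MBW,NS}, and adding null Lagrangians is the translation method of the theory of composites \cite{Mil}. To our knowledge, the layer is new. In deriving (2)--(4) from (1) we follow the strategy of Nguyen \cite{Ng1,Ng2,Ng3}, in which a three-sphere exponent above $1/2$ defeats the a priori bound $\delta^{-1/2}$. His reflections are not available here, and we replace them by a duality argument.

Section~2 reduces radial media to ordinary differential systems and introduces their gauge transformations. The shell is constructed in Section~3. Section~4 treats resonance, cloaking and superlensing. Section~5 shows that the hypothesis $\omega>0$ is necessary in (1).

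\section{Radial systems and gauge transformations}

\subsection{Preliminaries for the elastic system}\label{sect:prelim}

Let $B$ be a large centred ball containing $\overline B_{R_1}$, $K$ and $\operatorname{supp}\bff$. A rough object may have \emph{trapped modes}, that is, solutions of the homogeneous equation supported in $K$. They do not affect the field outside $K$.

\begin{lem}\label{lem:wp}
Problem \eqref{eq:main} has exactly one solution that is $L^2$-orthogonal to the trapped modes. Set $\cM:=\|\bu_\delta\|_{H^1(B)}+\|\bff\|_{L^2}$. Then, with $C$ independent of $\delta$ and $\bff$,
\begin{equation}\label{eq:apriori}
\delta\cM^2\leq C\big(\bE_\delta+\delta\|\bff\|_{L^2}^2\big),\qquad 2\bE_\delta\leq\Big|\int\bff\cdot\overline\bu_\delta\Big| .
\end{equation}
\end{lem}

\begin{proof}
Let $\mathfrak a$ be the sesquilinear form of \eqref{eq:main} on $H^1(B)^d$, written with the outgoing displacement-to-traction map on $\partial B$. This map is symmetric for the bilinear pairing, has nonnegative imaginary part, and is a compact perturbation of its nonpositive static counterpart. Korn's inequality gives
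\begin{align*}
-\operatorname{Im}\mathfrak a(\bu,\bu)&\geq 2\bE_\delta(\bu)\geq C^{-1}\delta\|\bu\|^2_{H^1(S)},\\
\operatorname{Re}\mathfrak a(\bu,\bu)&\geq C^{-1}\|\bu\|_{H^1(B)}^2-C\|\bu\|^2_{H^1(S)}-\mathfrak k(\bu,\bu),
\end{align*}
where $\mathfrak k$ is a compact form independent of $\delta$. The first line gives the second inequality in \eqref{eq:apriori}. Together, the two lines show that $(1+\rmi t)\mathfrak a$ is coercive modulo a compact form for large $t$. Hence the problem is Fredholm of index zero.

A homogeneous solution vanishes in $S$, so it has zero Cauchy data on $\partial S$. By analyticity it vanishes outside $K$. Thus the kernel consists of the trapped modes. The problem equals its transpose and $\bff=0$ on $K$, so a solution exists.

It remains to prove $\|\bu_\delta\|_{H^1(B)}\le C(\|\bu_\delta\|_{H^1(S)}+\|\bff\|_{L^2})$. If this fails, there are solutions of unit norm for which the right side tends to zero. Any weak limit is a trapped mode orthogonal to all trapped modes, hence zero. The bound for $\operatorname{Re}\mathfrak a$ then forces strong convergence to zero, which is a contradiction.
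\end{proof}

Put $m:=d-1$ and $k=k_\ell:=\sqrt{\ell(\ell+m-1)}$. Let $Y$ run through a real orthonormal basis of the spherical harmonics of degree $\ell$. The \emph{spheroidal modes} of degree $\ell$ are the fields
\[
U(r)\,Y\hx+V(r)\,k^{-1}\nabla_{\mathbb S}Y,
\]
where the second term is absent for $\ell=0$. The \emph{toroidal modes} are $W(r)k^{-1}\hx\times\nabla_{\mathbb S}Y$ with $\ell\geq1$ if $d=3$, and $W(r)(2\pi)^{-1/2}\hx^\perp$ with $\ell=0$ if $d=2$. A field has \emph{degree} $\ell$ if it is a sum of modes of degree $\ell$. Its Cartesian components then contain only spherical harmonics of degrees $\ell-1,\ell,\ell+1$. The projection $\Pi_\ell$ onto fields of degree $\ell$ is orthogonal in $L^2$ and in $H^1$ of centred balls and annuli. It commutes with $\cl$ and with convolution by $\bPhi$.

A solution of $\cl\bpsi=0$ in a centred ball is called \emph{regular}. A regular solution of degree $\ell$ extends to $\mathbb R^d$, and an outgoing one extends to $\mathbb R^d\setminus\{0\}$. We write $\lesssim$ for an inequality that holds up to a factor $C_\ell$ with $C_\ell^{1/\ell}\to1$. Such factors, and all constants $C$, are independent of $\delta$.

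\begin{lem}\label{lem:modes}
Let $\bpsi$ be a solution of $\cl\bpsi=0$ of degree $\ell$, and fix $r,r'>0$. If $\bpsi$ is regular, then
\[
\|\bpsi\|_{H^1(B_r)}\lesssim (r/r')^\ell\|\bpsi\|_{L^2(B_{r'})}.
\]
If $\bpsi$ is outgoing and $A,A'$ are fixed annuli with inner radii $r,r'$, then
\[
\|\bpsi\|_{H^1(A)}\lesssim (r'/r)^\ell\|\bpsi\|_{L^2(A')}.
\]
\end{lem}

\begin{proof}
Split $\bpsi$ into its pressure part $-(\lambda+2\mu)\omega^{-2}\nabla\nabla\cdot\bpsi$ and its shear part. By interior estimates, the $L^2$ norm of $\bpsi$ controls both parts on any slightly smaller set, uniformly in $\ell$. Their Cartesian components solve Helmholtz equations and have degrees within $1$ of $\ell$. For large $\ell$, the claims follow from
\[
J_\nu(t)\sim (t/2)^\nu/\Gamma(\nu+1),\qquad H^{(1)}_\nu(t)\sim-\rmi\pi^{-1}\Gamma(\nu)(2/t)^\nu\qquad(\nu\to\infty),
\]
which hold uniformly for $t$ in bounded subsets of $(0,\infty)$ and in compact subsets of $(0,\infty)$, respectively. The arbitrarily small changes of radii are absorbed by $\lesssim$. For each remaining $\ell$, the solutions form a finite-dimensional space on which all these norms are equivalent.
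\end{proof}

\subsection{Radial media}

For a symmetric matrix $E$, let $E_{rr}=\hx\cdot E\hx$, let $E_{rT}$ be the tangential part of $E\hx$, and let $E_T$ be the tangential block of $E$. A real medium is \emph{radial} if
\[
\bC E:E=c_1E_{rr}^2+2c_2E_{rr}\operatorname{tr}E_T+c_3(\operatorname{tr}E_T)^2+2c_4|E_T|^2+4c_5|E_{rT}|^2,
\]
where $c_1,\dots,c_5,1/c_1,1/c_5$ and $\rho$ are piecewise smooth functions of $r$. Here and below, piecewise smooth means smooth up to the endpoints of each of finitely many intervals. The matrix has $c_1=\lambda+2\mu$, $c_2=c_3=\lambda$ and $c_4=c_5=\mu$. A medium is \emph{elliptic} if $(\sum_{j,l}\mathrm C_{ijkl}\xi_j\xi_l)_{i,k}$ is invertible for all real $\xi\neq0$, up to the boundary of each layer.

We embed radial media in a larger class. A \emph{radial system} is given by twelve real, piecewise smooth functions $a,g,b,e,c,h,N,w,\alpha,\beta,p,q$ on a compact interval, with $ag\ne0$. They are independent of $k$. The system consists of the equations
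\begin{equation}\label{eq:sys}
\begin{aligned}
U'&=\alpha U-bkV+aP, & P'&=-\alpha P+ekQ+(ck^2+p)U-wkV,\\
V'&=\beta V-ekU+gQ,\quad & Q'&=-\beta Q+bkP+(hk^2+q)V-wkU,\\
W'&=\beta W+gZ, & Z'&=-\beta Z+(Nk^2+q)W,
\end{aligned}
\end{equation}
for all $k=k_\ell$. The \emph{state} $\su=(U,V,P,Q,W,Z)$ is required to be continuous. The \emph{transfer matrix} maps its value at the left endpoint to its value at the right endpoint. Put $\widehat N:=2(m-1)N$. We call the system \emph{elastic} if
\begin{equation}\label{eq:elastic}
c=0,\qquad \beta=e>0,\qquad \alpha=mb,\qquad w=mh-\widehat N,\qquad p-mw=q+\widehat N .
\end{equation}
We call it \emph{elliptic} if $gN>0$ and the matrix
\[
\mathsf A:=\begin{pmatrix}0&-b&a&0\\-e&0&0&g\\c&0&0&e\\0&h&b&0\end{pmatrix}
\]
has no eigenvalue in $\rmi\mathbb R$. Note that $k\mathsf A$ is the principal part of the first four equations in the unknowns $(U,V,P/k,Q/k)$.

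\begin{lem}\label{lem:radial}
In the variable $s=\log r$, the modes of a radial medium obey an elastic system with $e=1$, where $P,Q,Z$ are the components of $r^m\dn\bu$. Conversely, every elastic system in a variable $z$ arises from a radial medium after the substitution $ds=e\,dz$, with any choice of the origin of $s$. The medium is elliptic if the system is.
\end{lem}

\begin{proof}
Write $\bu=u_r\hx+\bu_T$. Let $\operatorname{Def}$ be the symmetric covariant derivative on the unit sphere $\mathbb S$. The strain $E=\nabla^s\bu$ satisfies
\[
rE_{rr}=\partial_su_r,\qquad 2rE_{rT}=\partial_s\bu_T-\bu_T+\nabla_{\mathbb S}u_r,\qquad rE_T=\operatorname{Def}\bu_T+u_rI .
\]
Bochner's formula gives
\[
\int_{\mathbb S}2|\operatorname{Def}\bu_T|^2=\int_{\mathbb S}\big(|\operatorname{curl}\bu_T|^2+2|\operatorname{div}\bu_T|^2-2(m-1)|\bu_T|^2\big).
\]
Hence distinct modes are orthogonal for the action $\int(\bC E:E-\omega^2\rho|\bu|^2)$. Define
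\begin{equation}\label{eq:dict}
\begin{gathered}
a=\frac{r^{1-m}}{c_1},\qquad g=\frac{r^{1-m}}{c_5},\qquad b=-\frac{c_2}{c_1},\qquad e=1,\qquad N=r^{m-1}c_4,\\
h=r^{m-1}\Big(c_3-\frac{c_2^2}{c_1}\Big)+2N,\qquad q+\widehat N=-\omega^2r^{m+1}\rho,
\end{gathered}
\end{equation}
and define the other coefficients by \eqref{eq:elastic}. After completing the square in $U'$, the action of a spheroidal mode is the integral in $s$ of
\[
\frac{(U'-\alpha U+bkV)^2}{a}+\frac{(V'-V+kU)^2}{g}+pU^2+(hk^2+q)V^2-2wkUV .
\]
That of a toroidal mode is the integral of $(W'-W)^2/g+(Nk^2+q)W^2$. The Euler--Lagrange equations are \eqref{eq:sys}, and the momenta $P,Q,Z$ are the components of $r^m\dn\bu$.

Conversely, the substitution $ds=e\,dz$ divides all coefficients by $e$. It preserves \eqref{eq:elastic} and makes $e=1$. Since $\omega>0$, we can then solve \eqref{eq:dict} for $c_1,\dots,c_5,\rho$. For radial $\xi$, the symbol of the medium is invertible because $c_1c_5\neq0$. For other $\xi$, a null vector polarized in the plane of $\hx$ and $\xi$ would give an eigenvalue of $\mathsf A$ in $\rmi\mathbb R$. A null vector perpendicular to that plane is excluded by $c_4c_5>0$.
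\end{proof}

In particular, elastic systems can be placed end to end. The result describes perfectly bonded concentric layers.

\subsection{Gauge transformations}

For $\sigma,\tau>0$ and $n,x,y\in\mathbb R$, define
\begin{align*}
\sD(\sigma,\tau)\su&:=(\sigma U,\ \tau V,\ P/\sigma,\ Q/\tau,\ \tau W,\ Z/\tau),\\
\sT(n,x,y)\su&:=(U,\ V,\ P+xU+nkV,\ Q+yV+nkU,\ W,\ Z+yW).
\end{align*}
The parameters of $\sT$ add under composition, and
\begin{equation}\label{eq:conj}
\sD(\sigma,\tau)\sT(n,x,y)\sD(\sigma,\tau)^{-1}=\sT\Big(\frac n{\sigma\tau},\frac x{\sigma^2},\frac y{\tau^2}\Big).
\end{equation}
So the products $\sG=\sD(\sigma,\tau)\sT(n,x,y)$ form a group. We call them \emph{gauges}. We write $t=\sigma/\tau$ and $\sD_\gamma=\sD(\gamma,\gamma)$.

Let the five parameters depend smoothly on $z$, and set
\[
b_*:=b+an,\qquad e_*:=e+gn,\qquad h_*:=h-2bn-an^2 .
\]
If $\su$ solves \eqref{eq:sys}, then differentiation shows that $\sG\su$ solves the radial system with coefficients
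\begin{equation}\label{eq:transf}
\begin{gathered}
\tilde a=\sigma^2a,\quad \tilde g=\tau^2g,\quad \tilde b=tb_*,\quad \tilde e=e_*/t,\quad \tilde h=h_*/\tau^2,\quad \tilde N=N/\tau^2,\\
\tilde\alpha=\alpha-ax+\sigma'/\sigma,\qquad \tilde\beta=\beta-gy+\tau'/\tau,\\
\tilde c=\frac{c-2en-gn^2}{\sigma^2},\qquad \tilde w=\frac{w+b_*x+e_*y-(\alpha+\beta)n-n'}{\sigma\tau},\\
\tilde p=\frac{p+x'-ax^2+2\alpha x}{\sigma^2},\qquad \tilde q=\frac{q+y'-gy^2+2\beta y}{\tau^2}.
\end{gathered}
\end{equation}
The matrix $\mathsf A$ is replaced by a conjugate matrix, so ellipticity is preserved. The next lemma gives a gauge that makes a system elastic.

\begin{lem}\label{lem:gauge}
Consider a radial system with smooth coefficients, and a smooth function $n$ with
\begin{equation}\label{eq:root}
gn^2+2en=c,\qquad e+gn=1 .
\end{equation}
Put $j:=mh_*-\widehat N$. Suppose that the smooth functions $t>0$, $X$ and $y$ satisfy
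\begin{align}
(1+t^2b_*)\,y&=n'-b_*X+(\alpha+\beta)n-w+tj,\label{eq:y}\\
t'&=t\big(aX+(at^2-g)y+\beta-\alpha\big)+mt^2b_*-1,\label{eq:t}\\
X'&=aX^2+t^2(g-at^2)y^2-2\alpha X+2ty(1-mt^2b_*)-p+t^2(q+\widehat N+mj).\label{eq:X}
\end{align}
Set $x=X+t^2y$, let $\sigma$ be any positive solution of $\sigma'/\sigma=mtb_*-\alpha+ax$, and set $\tau=\sigma/t$. Then the system \eqref{eq:transf} is elastic.
\end{lem}

\begin{proof}
By \eqref{eq:root}, $\tilde c=0$ and $\tilde e=1/t>0$. The equation for $\sigma$ says $\tilde\alpha=m\tilde b$. Equation \eqref{eq:t} reads
\[
t'/t=ax-gy+\beta-\alpha+mtb_*-1/t .
\]
Hence $\tau'/\tau=gy-\beta+1/t$, which is $\tilde\beta=\tilde e$. Equation \eqref{eq:y} gives $\tilde w=j/\tau^2$, which is the fourth condition in \eqref{eq:elastic}. The last condition, multiplied by $\sigma^2$, is
\[
p+x'-ax^2+2\alpha x-mt^2j=t^2\big(q+y'-gy^2+2\beta y+\widehat N\big).
\]
Substitute $x'-t^2y'=X'+2tt'y$ and the formula for $t'/t$. Since
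\[
ax^2-2at^2xy+t^2gy^2=aX^2+t^2(g-at^2)y^2,
\]
the result is \eqref{eq:X}.
\end{proof}

Where $1+t^2b_*\neq0$, we regard \eqref{eq:y} as the definition of $y$. Then \eqref{eq:t}--\eqref{eq:X} is a system of differential equations for $(t,X)$. It involves $n'$ but not $n''$, and this will be used below.

\section{Complementary media for the elastic system}

\subsection{Elastic layers that act as gauges}

We start with a family of non-elastic systems whose transfer matrix is the identity. For $\eta>0$, let
\[
I_1=[0,\eta],\qquad I_2=[\eta,3\eta],\qquad I_3=[3\eta,4\eta].
\]
Let $\varsigma=1$ on $I_2$ and $\varsigma=-1$ on $I_1$ and $I_3$.

\begin{lem}\label{lem:null}
Let $\xi$ be smooth and different from $\pm1$ on each $I_i$, and suppose that
\begin{equation}\label{eq:means}
\int_{I_2}\xi=0,\qquad \int_{I_1}\xi+\int_{I_3}\xi=0 .
\end{equation}
Consider the radial system on $[0,4\eta]$ with
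\begin{equation}\label{eq:null}
e=-b=\xi,\quad a=c=\varsigma(1-\xi),\quad g=h=N=\varsigma(1+\xi),\quad \alpha=\beta=w=p=q=0 .
\end{equation}
It is elliptic, and its transfer matrix is the identity for every $k$. Moreover, the function $n=\varsigma(1-\xi)/(1+\xi)$ satisfies \eqref{eq:root}.
\end{lem}

\begin{proof}
We have $gn=1-\xi$. Hence $e+gn=1$ and $gn^2+2en=n(1+\xi)=c$. Next, $\mathsf A=\varsigma\mathsf J+\xi\mathsf B_\varsigma$, where
\[
\mathsf J=\begin{pmatrix}0&I\\I&0\end{pmatrix},\quad
\mathsf B_\varsigma=\begin{pmatrix}\mathsf E&\varsigma\mathsf F\\ \varsigma\mathsf F&\mathsf E\end{pmatrix},\quad
\mathsf E=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\mathsf F=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
Both matrices $\mathsf B_{\pm1}$ commute with $\mathsf J$. They have square zero, because $\mathsf E^2+\mathsf F^2=0$ and $\mathsf{EF}+\mathsf{FE}=0$. So the eigenvalues of $\mathsf A$ are $\pm1$. As $gN=g^2>0$, the system is elliptic.

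For $k>0$, the vector $(U,V,P/k,Q/k)$ evolves with the matrix $k\mathsf A$, whose values on any one $I_i$ commute. By the first condition in \eqref{eq:means}, its transfer matrix is
\[
\exp\Big(-k\eta\mathsf J+k\mathsf B_{-1}\int_{I_3}\xi\Big)\,\exp(2k\eta\mathsf J)\,\exp\Big(-k\eta\mathsf J+k\mathsf B_{-1}\int_{I_1}\xi\Big).
\]
The three exponents commute, and their sum is zero by the second condition. The toroidal equations are $(W,Z)'=g\,(Z,k^2W)$. For $k=0$, the other equations are $U'=aP$, $V'=gQ$, $P'=Q'=0$. In these cases the transfer matrix is the identity because $\int a=\int g=0$.
\end{proof}

If a continuous gauge $\sG(z)$ makes \eqref{eq:null} elastic, the resulting layer has transfer matrix $\sG(4\eta)\sG(0)^{-1}$. We now show that two such layers produce any gauge, up to a scalar.

\begin{lem}\label{lem:layer}
Let $\overline\sG$ be a gauge and let $\eps>0$. There are $\gamma>0$ and an elliptic elastic system whose transfer matrix is $\sD_\gamma\overline\sG$ for every $k$. Its solutions satisfy $\sup|\su|\leq C(1+\eps)^\ell|\su_0|$, where $\su_0$ is the state at the left endpoint and $C$ is independent of $\ell$.
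\end{lem}

\begin{proof}
Write $\overline\sG=\sD(\bar\sigma,\bar\tau)\sT(\bar n,\bar x,\bar y)$ and $\bar t=\bar\sigma/\bar\tau$. In Steps 1--3 we assume that
\begin{equation}\label{eq:special}
\bar n\,(1-\bar t)>0 .
\end{equation}

\emph{Step 1: a gauge with jumps.} For $0<|\vartheta|<1$, let $\xi=1/\vartheta$ on $I_1$, let $\xi$ be affine from $\vartheta$ to $-\vartheta$ on $I_2$, and let $\xi=-1/\vartheta$ on $I_3$. Then \eqref{eq:means} holds, and the function $n$ of Lemma~\ref{lem:null} is continuous. Writing $\Delta$ for the increment over $[0,4\eta]$, we have
\[
\Delta n=\frac{1+\vartheta}{1-\vartheta}-\frac{1-\vartheta}{1+\vartheta}=\frac{4\vartheta}{1-\vartheta^2}.
\]
Define $\bar\vartheta\in(-1,1)$ by $\big((1-\bar\vartheta)/(1+\bar\vartheta)\big)^2=\bar t$. By \eqref{eq:special}, $\bar\vartheta$ is nonzero and has the sign of $\bar n$. Fix a compact interval $\Theta\subset(-1,1)\setminus\{0\}$ with $\bar\vartheta$ in its interior, and let $\vartheta\in\Theta$.

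We solve \eqref{eq:y}--\eqref{eq:X} for the system \eqref{eq:null}, with $(t,X)$ continuous, $t(0)=\sqrt\eta$ and $X(0)=0$. Substitute
\[
z=\eta\zeta,\qquad t=\sqrt\eta\,\hat t,\qquad X=\hat X/\eta,\qquad y=\hat y/\eta .
\]
As functions of $\zeta\in[0,4]$, the coefficients and $n$ do not depend on $\eta$. The equations become
\[
\hat y=n_\zeta-b_*\hat X+O(\eta),\qquad \hat t_\zeta=\hat t\,(a\hat X-g\hat y)+O(\sqrt\eta),\qquad \hat X_\zeta=a\hat X^2+O(\eta),
\]
uniformly for $\vartheta\in\Theta$ and bounded $(\hat t,\hat X)$. For $\eta=0$, the solution has $\hat X=0$ and $(\log\hat t)_\zeta=-gn_\zeta$. The last expression vanishes on the outer intervals and equals $2\xi_\zeta/(1+\xi)$ on the middle one. By continuous dependence, for small $\eta$ the solution exists on the whole interval, with $t>0$ and $1+t^2b_*>1/2$, and
\[
T(\vartheta):=\frac{t(4\eta)}{t(0)}=\Big(\frac{1-\vartheta}{1+\vartheta}\Big)^2+O(\sqrt\eta).
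\]
Fix $\eta$ so small that $T\neq1$ on $\Theta$ and that $T-\bar t$ has opposite signs at the two ends of $\Theta$. Let $C_\Theta$ be a strict upper bound for $|\mathsf A|+|g|$, which can be chosen independently of $\eta$. We also require $\exp(4C_\Theta\eta)<1+\eps$.

The initial value $\sigma_0$ of $\sigma$ is free. With $\tau_0=\sigma_0/\sqrt\eta$, choose it so that $\sigma_0\tau_0=\Delta n/\bar n$. This is a positive continuous function of $\vartheta$. By \eqref{eq:conj},
\[
\sG(4\eta)\sG(0)^{-1}=\sD\Big(\frac{\sigma(4\eta)}{\sigma_0},\frac{\tau(4\eta)}{\tau_0}\Big)\,\sT\Big(\bar n,\frac{\Delta x}{\sigma_0^2},\frac{\Delta y}{\tau_0^2}\Big).
\]
This has the form $\sD_\gamma\overline\sG$ precisely when
\begin{equation}\label{eq:Psi}
\Psi:=\Big(\frac{t(4\eta)}{t(0)}-\bar t,\ \ \Delta x-\sigma_0^2\bar x,\ \ \Delta y-\tau_0^2\bar y\Big)
\end{equation}
vanishes. We must achieve $\Psi=0$. We must also remove the jumps of $y$ at $\eta$ and $3\eta$, which would correspond to masses concentrated on spheres.

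\emph{Step 2: removing the jumps.} Let $\varphi$ be supported in $[0,1]$ and smooth on $[0,\infty)$, with $\varphi(0)=0$, $\varphi'(0+)=1$ and $\int\varphi=0$. For small $\nu>0$, add to $\xi$ the function
\[
\nu\Big[s_1\varphi\Big(\frac z\nu\Big)+s_2\varphi\Big(\frac{z-\eta}\nu\Big)+s_3\varphi\Big(\frac{z-3\eta}\nu\Big)-s_4\varphi\Big(\frac{4\eta-z}\nu\Big)\Big].
\]
This preserves \eqref{eq:means} and the one-sided values of $\xi$ at $0,\eta,3\eta,4\eta$. So $n$ remains continuous and $\Delta n$ is unchanged. It adds $s_1,\dots,s_4$ to $\xi'$ at $0+$, $\eta+$, $3\eta+$ and $4\eta-$, respectively. Since $dn/d\xi\neq0$, the value of $y$ given by \eqref{eq:y} at each of these points is, for given $(t,X)$, a nonconstant affine function of the corresponding $s_i$.

Let $(y_0,y_1)$ range over a compact subset of $\mathbb R^2$, and keep the initial values of $t,X,\sigma$. Choose $s_1$ so that $y(0)=y_0$. Solve on $I_1$, and choose $s_2$ so that $y$ is continuous at $\eta$. Solve on $I_2$, and choose $s_3$ so that $y$ is continuous at $3\eta$. Choose $s_4$ so that \eqref{eq:y} gives $y(4\eta)=y_1$ when it is evaluated with the values $t(4\eta),X(4\eta)$ of Step~1. Then solve on $I_3$.

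For bounded $s_i$, and near the solution of Step~1, the right sides of \eqref{eq:t}--\eqref{eq:X} are changed by a bounded amount on a set of measure at most $4\nu$. Apply Gronwall's inequality on $I_1,I_2,I_3$ in turn. It shows that, for small $\nu$, the $s_i$ are bounded, the new $(t,X)$ exists, and it differs from the old one by $O(\nu)$. These statements are uniform in $(\vartheta,y_0,y_1)$, and everything depends continuously on these parameters. The gauge is now continuous, and $y(4\eta)=y_1+O(\nu)$.

\emph{Step 3: solving $\Psi=0$.} As $\nu\to0$, the map \eqref{eq:Psi} converges uniformly to
\[
\Psi_0(\vartheta,y_0,y_1)=\Big(T-\bar t,\ \ X(4\eta)+\eta(T^2y_1-y_0)-\sigma_0^2\bar x,\ \ y_1-y_0-\tau_0^2\bar y\Big),
\]
where $T$, $X(4\eta)$, $\sigma_0$ and $\tau_0$ are the functions of $\vartheta$ from Step~1. Since $T>0$ and $T\neq1$, the last two components are an invertible affine function of $(y_0,y_1)$. Use their values $(v_1,v_2)\in[-1,1]^2$ as parameters in place of $(y_0,y_1)$. Then $\Psi_0=(T-\bar t,v_1,v_2)$.

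Each component of $\Psi_0$ has strictly opposite signs on the corresponding pair of faces of the box $\Theta\times[-1,1]^2$. For small $\nu$, the same holds for $\Psi$. By the Poincar\'e--Miranda theorem, $\Psi$ has a zero in the box. For these parameters, Lemmas~\ref{lem:gauge} and~\ref{lem:null} give an elliptic elastic system with transfer matrix $\sD_\gamma\overline\sG$.

For $k>0$, solutions of \eqref{eq:null} grow by a factor of at most $\exp(4C_\Theta\eta k)$ in the unknowns $(U,V,P/k,Q/k,W,Z/k)$. The gauges are polynomial in $k$, and $k\leq\ell+1$. The growth bound follows from the choice of $\eta$.

\emph{Step 4: a general gauge.} Choose $0<t_1<\min(1,\bar t)$ and $n_1>\max(0,\bar n)$. The gauge $\sD(t_1,1)\sT(n_1,0,0)$ satisfies \eqref{eq:special}. So there is a layer with transfer matrix $\sG_1=\sD(\gamma_1t_1,\gamma_1)\sT(n_1,0,0)$ for some $\gamma_1>0$. By \eqref{eq:conj}, the gauge $\overline\sG\sG_1^{-1}$ has ratio $\bar t/t_1>1$, and its parameter $n$ is $(\bar n-n_1)/(\gamma_1^2t_1)<0$. It therefore satisfies \eqref{eq:special} too, and we obtain a second layer with transfer matrix $\sD_\gamma\overline\sG\sG_1^{-1}$. Build both layers with $\sqrt{1+\eps}$ in place of $1+\eps$, and place them end to end.
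\end{proof}

\subsection{Construction of the shell}

\begin{thm}\label{thm:compl}
Let $d\in\{2,3\}$, $\omega>0$, $0<R<R_1$ and $\eps>0$. There are $r_0\in(0,R)$ and an elliptic radial medium $(\bC_S,\rho_S)$ in $S$ that is complementary to $\cA$. Moreover, the fields of Definition~\ref{def:compl} satisfy
\begin{equation}\label{eq:ext}
\|\widehat\bpsi\|_{H^1(S)}\leq C(1+\eps)^\ell\|\bpsi\|_{H^1(\cA)},
\end{equation}
with $C$ independent of $\ell$ and $\bpsi$.
\end{thm}

\begin{proof}
Let $\su_{\bpsi}(s)$ be the state of a mode $\bpsi$ with $\cl\bpsi=0$ in $\cA$. The function $z\mapsto\su_{\bpsi}(-z)$ on $I=[-\log R_1,-\log R]$ solves the \emph{mirror system}, whose twelve coefficients are the negatives of those of the matrix at $r=\exp(-z)$. This system is elliptic, since its matrix $\mathsf A$ has eigenvalues $\pm1$ and $gN=1$. It has
\[
e=-1,\qquad c=0,\qquad g=-\frac{r^{1-m}}\mu,\qquad a=-\frac{r^{1-m}}{\lambda+2\mu},\qquad b=\frac\lambda{\lambda+2\mu}.
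\]
The function $n=-2\mu r^{m-1}$ satisfies \eqref{eq:root} and gives $b_*=1$. Hence $1+t^2b_*>0$. By compactness, the solution of \eqref{eq:y}--\eqref{eq:X} that starts from $t=1$, $X=0$ at any point of $I$ exists, with $t>0$, for a length of time that is bounded below. Lemma~\ref{lem:gauge} therefore gives a partition $z_0<\dots<z_L$ of $I$ and smooth gauges $\sG_i(z)$ on $[z_{i-1},z_i]$ that make the mirror system elastic. Each $\sD_\gamma\sG_i(z)$ does so as well.

We assemble the shell from the inside out, starting from the state $\su_{\bpsi}(-z_0)$. Suppose that the layers built so far carry this state to $\sG\,\su_{\bpsi}(-z_{i-1})$, where the gauge $\sG$ is the same for all modes. This holds for $i=1$ with $\sG$ the identity. By Lemma~\ref{lem:layer}, we may add a layer with transfer matrix $\sD_{\gamma_i}\sG_i(z_{i-1})\sG^{-1}$. We then add the $i$th piece of the mirror system, transformed by $\sD_{\gamma_i}\sG_i(z)$. The state is now $\sD_{\gamma_i}\sG_i(z_i)\su_{\bpsi}(-z_i)$, so the induction continues.

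After $L$ steps, one more layer from Lemma~\ref{lem:layer} brings the state to $\sD_\gamma^{-1}\su_{\bpsi}(\log R)$ for some $\gamma>0$. Apply the constant gauge $\sD_\gamma$ to the whole assembly. We obtain an elliptic elastic system that carries
\[
\sD_\gamma\su_{\bpsi}(\log R_1)\quad\text{to}\quad\su_{\bpsi}(\log R)
\]
for every mode. By Lemma~\ref{lem:radial}, it describes an elliptic radial medium. We place the outer face at $r=R$, which determines $r_0$. The relation just displayed is \eqref{eq:compl}.

To prove \eqref{eq:ext}, use Lemma~\ref{lem:layer} with $\eps/2$ throughout. We have
\[
\int|\su_{\bpsi}|^2\,ds\leq C\|\bpsi\|^2_{H^1(\cA)},\qquad |\su_{\bpsi}'|\leq C(1+\ell)^2|\su_{\bpsi}|,
\]
so $\sup|\su_{\bpsi}|\leq C(1+\ell)\|\bpsi\|_{H^1(\cA)}$. In the mirror pieces, and at the inner face of each inserted layer, the state of $\widehat\bpsi$ is a gauge applied to a value of $\su_{\bpsi}$. Within an inserted layer it grows by a factor of at most $C(1+\eps/2)^\ell$. All other factors, including those that arise in passing to the $H^1$ norm and in summing the modes of degree $\ell$, are polynomial in $\ell$.
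\end{proof}

\begin{rem}
Let $\bpsi$ be outgoing of degree $\ell$, and continue it into the shell by $\widehat\bpsi$. The resulting field solves the lossless equation outside the core. Its Cauchy data on the core are $\lesssim(R/R_1)^\ell\|\bpsi\|_{H^1(\cA)}$. These fields take the place of the perfect plasmon waves of \cite{KLSW,LL}. They exist for all degrees and polarizations in the same material.
\end{rem}

\section{Anomalous localized resonance, cloaking and superlensing}

From now on, the shell in \eqref{eq:structure} is the one given by Theorem~\ref{thm:compl}. Set
\[
R_2:=(1+\eps)R_1,\qquad R_\pm:=(1+\eps)^{\pm1/2}\sqrt{RR_1}.
\]
We observe the field in a bounded open set $\Omega$ whose closure lies outside $\overline B_{R_2}$. We take $B\supset\overline\Omega$ in Lemma~\ref{lem:wp}.

\subsection{Transmission through the lossy shell}

Outside the shell, we write
\[
\bu_\delta=\bu^{\rm in}+\bv,\qquad \bu^{\rm in}:=\bPhi*(\bff+\mathbf F).
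\]
Here $\mathbf F:=\cl\bu_\delta-\bff$ in $|\bx|>R$ is the source induced by an exterior object. Thus $\bu^{\rm in}$ is regular near $\overline B_R$, and $\bv$ is an outgoing solution of $\cl\bv=0$ in $|\bx|>R$. We also introduce the magnified core field $\bw(\bx):=\gamma^{-1}\bu_\delta(\bx/M)$ in $B_{R_1}$, and write
\[
\bw=\bw^{\rm in}+\bw^{\rm sc},\qquad \bw^{\rm sc}:=\bPhi*(\cl\bw).
\]
Then $\bw^{\rm in}$ is regular in $B_{R_1}$. The distributions $\mathbf F$ and $\cl\bw$ are supported in $K$ and $MK$, and they vanish unless the object lies outside the shell or in the core, respectively. Their $H^{-1}$ norms are at most $C\cM$. Hence all the fields above have $H^1$ norm at most $C\cM$ on bounded parts of their domains.

Define
\[
[\bu,\bpsi]_r:=\int_{\partial B_r}(\bu\cdot\dn\bpsi-\bpsi\cdot\dn\bu).
\]
For two solutions of $\cl\bu=0$ in an annulus, this is independent of $r$. It vanishes if both are regular or both are outgoing.

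\begin{lem}\label{lem:trans}
For every regular solution $\bpsi$ of degree $\ell$ and every fixed $r<R$,
\begin{align}
\big|[\bv-\bw^{\rm sc},\bpsi]_{R_1}\big|&\leq C\delta\cM(1+\eps)^\ell\|\bpsi\|_{H^1(\cA)},\label{eq:tr1}\\
\|\bv-\bw^{\rm sc}\|_{H^1(\Omega)}&\leq C\delta\cM,\label{eq:tr2}\\
\|\Pi_\ell(\bu^{\rm in}-\bw^{\rm in})\|_{L^2(B_r)}&\lesssim\delta\cM\big((1+\eps)r/R\big)^\ell.\label{eq:tr3}
\end{align}
\end{lem}

\begin{proof}
Let $\bpsi$ be any solution of degree $\ell$ in $\cA$. By the choice of $\kappa$, the Cauchy data of $\bu_\delta$ at $r_0$ and of $\bw$ at $R_1$ are related as in the second line of \eqref{eq:compl}. So Green's formula for $\bu_\delta$ and $\widehat\bpsi$ in $S$ gives
\[
[\bu_\delta,\bpsi]_R-[\bw,\bpsi]_{R_1}=\rmi\delta\int_S\big(\bC_0\nabla^s\bu_\delta:\nabla^s\widehat\bpsi+\omega^2\bu_\delta\cdot\widehat\bpsi\big).
\]
By \eqref{eq:ext}, the modulus of the right side is at most $C\delta\cM(1+\eps)^\ell\|\bpsi\|_{H^1(\cA)}$. If $\bpsi$ is regular, the left side equals $[\bv-\bw^{\rm sc},\bpsi]_{R_1}$. This proves \eqref{eq:tr1}.

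Let $A$ be an annulus containing $\overline\Omega$, with inner radius $r'>R_2$. For $\bg\in L^2(A)^d$, take $\bpsi=\bPhi*\Pi_\ell\bg$, which is regular in $B_{r'}$. Green's formula outside $B_{R_1}$ gives
\[
[\bv-\bw^{\rm sc},\bpsi]_{R_1}=-\int_A\Pi_\ell(\bv-\bw^{\rm sc})\cdot\bg .
\]
By Lemma~\ref{lem:modes}, $\|\bpsi\|_{H^1(\cA)}\lesssim(R_1/r')^\ell\|\bg\|_{L^2}$. Hence $\|\Pi_\ell(\bv-\bw^{\rm sc})\|_{L^2(A)}\lesssim\delta\cM(R_2/r')^\ell$. Summation in $\ell$ and interior estimates give \eqref{eq:tr2}.

Finally, take $\bpsi=\bPhi*\Pi_\ell\bg$ with $\bg\in L^2(B_r)^d$. This field is outgoing, so the left side of the first identity equals
\[
[\bu^{\rm in}-\bw^{\rm in},\bpsi]_R=\int_{B_r}\Pi_\ell(\bu^{\rm in}-\bw^{\rm in})\cdot\bg .
\]
Since $\|\bpsi\|_{H^1(\cA)}\lesssim(r/R)^\ell\|\bg\|_{L^2}$, we obtain \eqref{eq:tr3}.
\end{proof}

\subsection{Resonance and non-resonance}

Let $R_{\bff}\in(R,\infty]$ be the radius of the largest centred ball to which $(\bPhi*\bff)|_{B_R}$ extends as a regular solution. By Lemma~\ref{lem:modes},
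\begin{equation}\label{eq:Rf}
\limsup_{\ell\to\infty}\|\Pi_\ell(\bPhi*\bff)\|_{L^2(B_r)}^{1/\ell}=r/R_{\bff}\qquad(0<r<R).
\end{equation}

\begin{thm}\label{thm:alr}
Suppose that there is no object, and let $\delta\to0$.
\begin{enumerate}
\item For every source, $\bu_\delta\to\bPhi*\bff$ in $H^1(\Omega)$.
\item If $R_{\bff}>R_+$, then $\bE_\delta\to0$. In particular, this holds for every source supported outside $\overline B_{R_+}$.
\item If $R_{\bff}<R_-$, the configuration is weakly resonant. It is resonant if, in addition, the upper limit in \eqref{eq:Rf} is a limit.
\end{enumerate}
\end{thm}

\begin{proof}
Here $\bu^{\rm in}=\bPhi*\bff$ and $\bw^{\rm sc}=0$. Constants may depend on $\bff$. Green's formula in $B_R$ gives
\[
2\bE_\delta=-\operatorname{Im}\int_{\partial B_R}\dn\bu_\delta\cdot\overline\bu_\delta .
\]
The regular field $\bu^{\rm in}$ carries no net flux, and the flux of the outgoing field $\bv$ is nonnegative. Only the cross terms can contribute positively, so
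\[
2\bE_\delta\leq\sum_\ell\big|[\bv,\Pi_\ell\overline{\bu^{\rm in}}]_R\big| .
\]
Let $R<R'<R_{\bff}$. By the trace theorem and Lemma~\ref{lem:modes}, the $\ell$th term is $\lesssim\cM(R/R')^\ell$. By \eqref{eq:tr1} and Lemma~\ref{lem:modes}, it is also $\lesssim\delta\cM(R_2/R')^\ell$. Taking a geometric mean and summing, we get
\[
\bE_\delta\leq C\delta^\theta\cM\qquad\text{whenever }0<\theta\leq1\text{ and }R^{1-\theta}R_2^\theta<R_{\bff}.
\]
With \eqref{eq:apriori}, this yields $\cM\leq C\delta^{\theta-1}$ and $\bE_\delta\leq C\delta^{2\theta-1}$. Some $\theta>0$ is always admissible, so \eqref{eq:tr2} proves (1). If $R_{\bff}>R_+=\sqrt{RR_2}$, some $\theta>1/2$ is admissible, which proves (2).

For (3), let $(R/R_2)^{\ell+1}<\delta\leq(R/R_2)^\ell$. By \eqref{eq:tr3}, and by Lemma~\ref{lem:modes} applied to $\Pi_\ell\bw^{\rm in}$,
\[
\|\Pi_\ell\bu^{\rm in}\|_{L^2(B_r)}\lesssim\cM\Big[\Big(\frac r{R_1}\Big)^\ell+\delta\Big(\frac{(1+\eps)r}R\Big)^\ell\Big]\leq2\cM\Big(\frac r{R_1}\Big)^\ell .
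\]
Now fix $R_{\bff}<R'<R_-$. The left side is at least $(r/R')^\ell$ for infinitely many $\ell$, and for all large $\ell$ if \eqref{eq:Rf} is a limit. For these $\ell$, we get $(R_-/R')^{2\ell}\lesssim\delta\cM^2$. The claim follows from \eqref{eq:apriori}.
\end{proof}

\begin{rem}
In the resonant case, the normalized field $\bu_\delta/\sqrt{\bE_\delta}$ tends to zero outside $\overline B_{R_2}$. This is cloaking by ALR in the sense of \cite{MN,ACKLM}. For example, let $\bff$ be a smoothed point force, so that $\bPhi*\bff=\bPhi(\cdot-\bx_0)\mathbf p$ in $B_R$ with $\mathbf p\neq0$. The divergence of this field is a Helmholtz dipole at $\bx_0$. The addition theorem and the asymptotics in Lemma~\ref{lem:modes} then show that \eqref{eq:Rf} is a limit, with $R_{\bff}=|\bx_0|$. So every such force with $R<|\bx_0|<R_-$ is resonant, whatever its direction.
\end{rem}

\subsection{Cloaking of an arbitrary object}

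We use the following special case of the spectral inequality of Jerison and Lebeau \cite{JL}. There is an absolute constant $A_0>1$ such that every sum $Y$ of spherical harmonics of degree at most $L$, on the unit circle or sphere $\mathbb S$, satisfies
\begin{equation}\label{eq:remez}
\|Y\|_{L^2(\mathbb S)}\leq A_0^{L+1}\|Y\|_{L^2(\Sigma)}
\end{equation}
for every cap $\Sigma$ of angular radius $1/5$.

\begin{thm}\label{thm:cloak}
For each $\theta\in(1/2,1)$ there is $\Lambda\geq6$, depending only on $\theta$, with the following property. Suppose that
\[
4\eps R\leq H\leq R,\qquad R_1\geq R+(\Lambda+1)H,\qquad |\bx_0|=R+H .
\]
Place any passive object in the closed ball $K$ with centre $\bx_0$ and radius $H/\Lambda$. Then, for all sources supported in $\Omega$,
\[
\|\bu_\delta-\bPhi*\bff\|_{H^1(\Omega)}\leq C\delta^{\theta-1/2}\|\bff\|_{L^2},
\]
where $C$ is independent of $\delta$ and $\bff$.
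\end{thm}

\begin{proof}
Here $\bw^{\rm sc}=0$. In $B_{R_1}$, set
\[
\bz:=\bu^{\rm in}-\bw=\bz_1+\bz_2,\qquad \bz_1:=\bPhi*\mathbf F,\qquad \bz_2:=\bPhi*\bff-\bw .
\]
Since $R-H/2<R/(1+\eps)$, we can sum \eqref{eq:tr3} to get
\begin{equation}\label{eq:small}
\|\bz\|_{L^2(B_{R-H/2})}\leq C\delta\cM .
\end{equation}
We propagate this bound to the annulus $O:=\{7H/4<|\bx-\bx_0|<9H/4\}$, which surrounds $K$.

The field $\bz_1$ is outgoing outside $K$. The field $\bz_2$ solves $\cl\bz_2=0$ in the ball $\{|\bx-\bx_0|<\Lambda H\}\subset B_{R_1}$. Expand both about $\bx_0$, and let $\bz^L$ be the part of $\bz$ of degree at most $L$. By Lemma~\ref{lem:modes}, the part of degree $\ell$ has norm $\lesssim\cM(9/(4\Lambda))^\ell$ in $L^2(O)$. Hence
\begin{equation}\label{eq:tail}
\|\bz-\bz^L\|_{L^2(O)}\leq C\cM(3/\Lambda)^L .
\end{equation}
Let $\bx_1=(R-H)\bx_0/|\bx_0|$, so that $|\bx_1-\bx_0|=2H$. If $\bx\in O$ and the angle between $\bx-\bx_0$ and $\bx_1-\bx_0$ is at most $1/5$, then
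\[
|\bx-\bx_1|^2\leq\frac{H^2}{16}+\frac{9H}4\cdot2H\cdot\frac1{25}<\frac{H^2}4,
\]
and so $\bx\in B_{R-H/2}$. Apply \eqref{eq:remez} to the Cartesian components of $\bz^L$ on each sphere about $\bx_0$ in $O$. With \eqref{eq:small} and \eqref{eq:tail}, this gives
\[
\|\bz\|_{L^2(O)}\leq CA_0^L\big(\delta+(3/\Lambda)^L\big)\cM .
\]
Choose $\Lambda\ge6$ with $\log A_0\leq(1-\theta)\log(\Lambda/3)$. Let $L$ be the least nonnegative integer with $(3/\Lambda)^L\leq\delta$. Then $\|\bz\|_{L^2(O)}\leq C\delta^\theta\cM$.

Next we separate $\bz_1$ from $\bz_2$. Let $\chi$ be smooth, equal to $0$ in the ball enclosed by $O$ and to $1$ outside $O$, with $\nabla\chi$ compactly supported in $O$. The field $\chi\bz_1+(\chi-1)\bz_2$ is outgoing, and $\cl$ maps it to $\cl(\chi\bz)-\chi\cl\bz$. By interior estimates, this source has $L^2$ norm at most $C\|\bz\|_{L^2(O)}$. Since $\chi=1$ in $\Omega$, we obtain $\|\bz_1\|_{H^1(\Omega)}\leq C\delta^\theta\cM$. In $\Omega$ we have $\bu_\delta-\bPhi*\bff=\bz_1+\bv$, so \eqref{eq:tr2} gives
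\begin{equation}\label{eq:close}
\|\bu_\delta-\bPhi*\bff\|_{H^1(\Omega)}\leq C\delta^\theta\cM .
\end{equation}

Finally, $\bff$ is supported in $\Omega$. Hence \eqref{eq:apriori} and \eqref{eq:close} imply
\[
\delta\cM^2\leq C\|\bff\|_{L^2}\big(\|\bff\|_{L^2}+\delta^\theta\cM\big).
\]
Since $\theta>1/2$, it follows that $\cM\leq C\delta^{-1/2}\|\bff\|_{L^2}$. Inserting this in \eqref{eq:close} proves the theorem.
\end{proof}

\begin{rem}
To cloak a given ball of radius $R_0$, take $H=R=\Lambda R_0$, $\eps=1/4$ and $R_1=(\Lambda+2)R$. There is no restriction on $\omega R_0$. The same structure works for every passive content of the ball, although the constant $C$ depends on that content.
\end{rem}

\subsection{Superlensing}

\begin{thm}\label{thm:lens}
Let $0<R_0<R_-$, and place any passive object $(\bC_K,\rho_K)$ in $K=\overline B_{R_0/M}$. Let $\bff$ be supported in $\Omega$. Let $\bu^*$ be the outgoing field generated by $\bff$ when the matrix fills all of space except $\overline B_{R_0}$, which contains the magnified object
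\[
\big(\kappa^{-1}\bC_K(\bx/M),\ \kappa^{-1}M^{-2}\rho_K(\bx/M)\big).
\]
Choose $\theta\in(1/2,1]$ with $R_0<(R/(1+\eps))^\theta R_1^{1-\theta}$, as is possible since $R_0<R_-$. Then
\[
\|\bu_\delta-\bu^*\|_{H^1(\Omega)}\leq C\delta^{\theta-1/2}\|\bff\|_{L^2},
\]
where $C$ is independent of $\delta$ and $\bff$.
\end{thm}

\begin{proof}
For an incident field $\bz$ that is regular near $\overline B_{R_0}$, let $\mathcal S\bz$ be the field scattered by the magnified object. This scattering problem is Fredholm. By passivity and Rellich's lemma, its kernel consists of trapped modes. By Green's formula, these impose no condition on $\bz$. Hence $\mathcal S\bz$ is well defined outside $\overline B_{R_0}$, and
\[
\|\mathcal S\bz\|_{H^1(\Omega)}\leq C\|\bz\|_{H^1(B_{R_0})}.
\]

Here $\bu^{\rm in}=\bPhi*\bff$ and $\bu^*=\bu^{\rm in}+\mathcal S\bu^{\rm in}$. The field $\bw$ solves the equation of the magnified object in $B_{R_1}$, so $\bw^{\rm sc}=\mathcal S\bw^{\rm in}$. With $\bz:=\bw^{\rm in}-\bu^{\rm in}$, we therefore have
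\[
\bu_\delta-\bu^*=(\bv-\bw^{\rm sc})+\mathcal S\bz\qquad\text{in }\Omega .
\]
The field $\bz$ is regular in $B_{R_1}$. By Lemma~\ref{lem:modes} and \eqref{eq:tr3},
\[
\|\Pi_\ell\bz\|_{H^1(B_{R_0})}\lesssim\cM\min\Big\{\Big(\frac{R_0}{R_1}\Big)^\ell,\ \delta\Big(\frac{(1+\eps)R_0}R\Big)^\ell\Big\}.
\]
Take the geometric mean with weights $1-\theta$ and $\theta$, and sum in $\ell$. This gives $\|\bz\|_{H^1(B_{R_0})}\leq C\delta^\theta\cM$. By \eqref{eq:tr2}, we obtain \eqref{eq:close} with $\bu^*$ in place of $\bPhi*\bff$. We conclude as in the last paragraph of the proof of Theorem~\ref{thm:cloak}.
\end{proof}

When $R_1/R$ is large, the image can be much larger than the device that produces it.

\section{Are there complementary media in elastostatics?}

The proof of Theorem~\ref{thm:compl} uses $\omega>0$ only once, in solving \eqref{eq:dict} for the density of the shell. So that theorem also holds for a massless matrix. The inertia of the shell, however, cannot be removed.

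\begin{prop}
If $\omega=0$, no medium in $S$, radial or not, is complementary to $\cA$.
\end{prop}

\begin{proof}
By \eqref{eq:sym}, rigid motions produce no stress. Testing the static equation with them shows that the net force and the net torque of $\widehat\bpsi$ are the same on the two faces of $S$. The same holds for $\bpsi$ on the two faces of $\cA$. By \eqref{eq:compl}, the force and the torque of $\widehat\bpsi$ equal those of $\bpsi$ on $\partial B_R$. On $\partial B_{r_0}$, they equal those of $\bpsi$ multiplied by $\gamma^{-1}$ and by $(\gamma M)^{-1}$, respectively.

The Kelvin solution has nonzero force, so $\gamma=1$. The field $\bpsi=\mathbf W\bx/|\bx|^d$, with $\mathbf W\neq0$ antisymmetric, has nonzero torque, so $\gamma M=1$. This contradicts $M>1$.
\end{proof}

Thus complementary shells in the sense of Definition~\ref{def:compl} exist if and only if $\omega>0$. This does not exclude static ALR, which needs less than \eqref{eq:compl}, as \cite{AKKY,LL} show. We leave open whether the shell of Theorem~\ref{thm:compl} can be made isotropic, and whether a matrix without radial symmetry has a classical complement.

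\end{document}
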